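\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\lb}{\underline{\beta}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}

\title{Homology growth, linking, and fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avramidi, Okun and Schreve that there are closed aspherical $7$-manifolds with special hyperbolic fundamental group and positive $\Fp$-homology growth. The growth is detected by a linking form, which we prescribe while attaching handles. The argument works for every odd prime $p$, and produces exponentially large torsion in all finite covers.
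\end{abstract}

\maketitle

\section{Introduction}

Agol proved that every closed hyperbolic $3$-manifold virtually fibers over the circle \cite{Agol}. In even dimensions the Euler characteristic prevents a hyperbolic manifold from doing so, but in higher odd dimensions a finer obstruction is needed. Avramidi, Okun and Schreve showed that mod $p$ homology growth provides one, at least among aspherical manifolds with word hyperbolic fundamental group. Their main result \cite[Theorem C]{AOS} gives, for each odd prime $p$, a closed aspherical manifold of dimension $5$ or $7$ with special hyperbolic fundamental group and positive $\Fp$-homology growth. It also says that the dimension can be taken to be $7$ when $p$ is large.

The purpose of this paper is to give a simpler proof, which yields a stronger statement. Throughout, \emph{hyperbolic group} means word hyperbolic group, and a group is \emph{special} if it is the fundamental group of a compact special cube complex \cite{HW08}.

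\begin{thmx}\label{t:main}
For every odd prime $p$ there is a closed aspherical $7$-manifold $M$ with special hyperbolic fundamental group such that, for every cover $M'\to M$ of finite degree $d$, the group $H_3(M';\Z)$ contains $(\Z/p)^d$.
\end{thmx}

\subsection*{Homology growth and virtual fibering}

The lower homology growth of \cite{AOS} is
\[
\lb_k(M;\Fp)=\sup_{M'\to M}\ \inf_{M''\to M'}\frac{b_k(M'';\Fp)}{\deg(M''\to M)},
\]
where all covers are finite. By universal coefficients, the covers in Theorem~\ref{t:main} have $b_3(M';\Fp)\geq d$ and $b_4(M';\Fp)\geq d$. On the other hand, a bundle over the circle has cyclic covers of all degrees whose Betti numbers are bounded, by the Wang sequence. So we recover Theorem A and both parts of Theorem C of \cite{AOS}, with no restriction on the odd prime and no ambiguity in the dimension.

\begin{corx}
The manifold $M$ has $\lb_3(M;\Fp)\geq1$ and $\lb_4(M;\Fp)\geq 1$. No finite cover of $M$ fibers over the circle.
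\end{corx}

\subsection*{Linking}

The proof in \cite{AOS} builds a compact $7$-manifold with homology growth, embeds it in a closed one, and then has to show that the growth survives. This is done by cutting along walls, and it requires control of the homology growth of the walls. Skew fields, fibering theorems, Riemannian hyperbolization and the Donnelly--Xavier vanishing theorem all enter at this step. It is also the source of the alternative ``$5$ or $7$'' and of the restriction to large primes.

We remove this step by building a compact manifold whose homology cannot be killed. For a model, delete a ball from an $S^3$-bundle over $S^4$ with Euler number $p$. What remains contains a $3$-cycle of order $p$ which has nonzero intersection number with a mod $p$ $4$-cycle. Both cycles therefore survive in every oriented $7$-manifold containing it. The following is an aspherical version of this example.

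\begin{thmx}\label{t:seed}
For every odd prime $p$ there is a compact, oriented, smooth, aspherical $7$-manifold $N$ with special hyperbolic fundamental group and the following property. If $M$ is any closed oriented $7$-manifold containing $N$, and $M'\to M$ is a cover of finite degree $d$, then $H_3(M';\Z)$ contains $(\Z/p)^d$.
\end{thmx}

We obtain $N$ by thickening a $4$-complex one handle at a time. The $4$-handles can be attached once a certain matrix equation is solved. This equation leaves the entries above the diagonal free, and we choose them to make the linking form have large rank in every finite cover.

\subsection*{Closing up}

It remains to put $N$ inside some closed manifold of the right kind.

\begin{thmx}\label{t:close}
Let $N$ be a compact aspherical PL $n$-manifold, $n\geq2$, with virtually special hyperbolic fundamental group. Then $N$ embeds in a closed aspherical $n$-manifold with virtually special hyperbolic fundamental group.
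\end{thmx}

This statement is known: it is part of \cite[Theorem D]{AOS}, and \cite{LR} has a parallel result for the relative strict hyperbolization of \cite{DJW,Bel}. We include a short proof in which a single gluing lemma gives asphericity, hyperbolicity and virtual specialness together. It needs neither a reflection group trick nor relative hyperbolicity.

\subsection*{Relation to previous work}

Closed aspherical $7$-manifolds with mod $p$ homology growth were first constructed in \cite{AOS21}. For those examples the walls were later analyzed combinatorially in \cite{AOS24b}, but their fundamental groups are not hyperbolic.

Several of our ingredients come from \cite{AOS}. The group in Section~\ref{s:graph}, a graph product of large cyclic groups over a Moore space, is theirs, as is the idea of counting its cells. The use of a reflection to multiply an intersection obstruction by an odd number appears in their appendix on van Kampen's embedding theory. Our handle argument replaces their route through octahedralizations \cite{ADOS}, commensurability of graph products and Siebenmann's thesis. The construction in Section~\ref{s:hyp} is a variant of Charney--Davis hyperbolization \cite{CD}. The way we cut it up, and the way we check quasiconvexity, follow \cite[Section 8]{AOS}. The main new point is the prescribed linking form.

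\subsection*{Plan of the paper}

Section~\ref{s:graph} constructs a $4$-complex and Section~\ref{s:thick} thickens it to $N$. Section~\ref{s:link} proves Theorem~\ref{t:seed}. Section~\ref{s:hyp}, which is independent of these, proves Theorem~\ref{t:close}. We deduce Theorem~\ref{t:main} at the end.

\section{Graph products}\label{s:graph}

Fix an odd prime $p$. A flag complex is \emph{no-square} if every $4$-cycle in it has a diagonal. We use two facts about such complexes. Every finite simplicial complex of dimension at most $3$ has a flag no-square subdivision \cite[Corollary 2.14]{PS}. A graph product of finite groups over a finite flag no-square complex is hyperbolic \cite{Meier}.

\begin{proposition}\label{p:complex}
There is a finite aspherical $4$-dimensional CW complex $X$ with special hyperbolic fundamental group, whose $4$-cells are $e_1,\dots,e_r$ and whose $3$-cells are $a_1,\dots,a_r$ together with $q$ \emph{extra} cells, such that $r\geq 2q+2$ and, for suitable lifts to the universal cover,
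\begin{equation}\label{e:boundary}
\partial e_j=p\,a_j+(\text{a combination of lifts of extra cells}).
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be a flag no-square triangulation of the Moore space $S^2\cup_pD^3$. Let $S$ be its vertex set, let $f$ be its number of $3$-simplices, and put $m=16f$. Let $R$ be the tree with one central vertex joined to $m$ leaves. Define a $4$-dimensional cube complex
\[
X_0=\bigl\{x\in R^S : \{s\in S: x_s\text{ is not a leaf}\}\text{ is empty or spans a simplex of }L\bigr\}.
\]
This is the quotient of the right-angled building of the graph product $G_L$ of copies of $\Z/m$ by the kernel of $G_L\to(\Z/m)^S$, which acts freely; see \cite[Chapter 18]{Davis}. So $\pi_1(X_0)$ has finite index in $G_L$ and is hyperbolic.

Orient the edges of $R$ towards the center. Label an edge of $X_0$ by $(s,\epsilon)$ if its $s$-coordinate runs over the edge $\epsilon$ of $R$. The edges at a vertex have distinct labels. Since $L$ is flag, a set of them spans a cube exactly when their indices $s$ are distinct and pairwise adjacent. Hence the labels define a local isometry to the Salvetti complex of a right-angled Artin group. So $X_0$ is nonpositively curved and special \cite{HW08}, and in particular aspherical.

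Let $Y\subset X_0$ be the subcomplex where some coordinate is the center of $R$. It has dimension $3$. Put $r=m^{|S|}$. The number of $3$-cubes of $Y$ is
\[
q=4f\cdot m^3\cdot m^{|S|-4}=r/4,
\]
so $r\geq2q+2$. There are $r$ vertices of $X_0$ whose coordinates are all leaves. The cubes containing such a vertex form a cone on $L$ which meets $Y$ in its base, and $X_0$ is obtained from $Y$ by attaching these $r$ cones.

Now give $L$ the CW structure of $S^2\cup_pD^3$, with three cells, and homotope the $r$ attaching maps $L\to Y$ to be cellular. This gives a complex $X\simeq X_0$. The $j$-th cone contributes a $0$-cell, a $1$-cell, a $3$-cell $a_j$ and a $4$-cell $e_j$. The extra cells are the $3$-cubes of $Y$. If we lift $a_j$ and $e_j$ to the same lift of the cone and orient them suitably, then \eqref{e:boundary} holds.
\end{proof}

Write $\pi=\pi_1(X)$. This group is torsion-free, since $X$ is a finite aspherical complex.

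\section{Thickenings}\label{s:thick}

In this section we build a compact $7$-manifold $N\simeq X$.

\subsection*{Intersection numbers}

Let $\Sigma$ be a closed, connected, oriented, smooth $6$-manifold with fundamental group $\pi$. For $x,y\in\pi_3(\Sigma)=\pi_3(\widetilde\Sigma)$ put
\[
\lambda(x,y)=\sum_{g\in\pi}(x\cdot gy)\,g\in\Z\pi,
\]
where the dot is the intersection number in $\widetilde\Sigma$. This is $\Z\pi$-linear in $x$, and $\lambda(y,x)=-\overline{\lambda(x,y)}$, where $\bar g=g^{-1}$. We need the following standard form of the Whitney trick.

\begin{lemma}\label{l:whitney}
If $s_1,\dots,s_r\in\pi_3(\Sigma)$ satisfy $\lambda(s_i,s_j)=0$ for all $i$ and $j$, then they are represented by disjoint embedded spheres with trivial normal bundles.
\end{lemma}

\begin{proof}
Represent the classes by generic immersions. Their normal bundles are trivial because $\pi_2(SO(3))=0$. The self-intersection invariant $\mu_j$ of the $j$-th sphere lies in the quotient of $\Z\pi$ by the span of the elements $g+g^{-1}$, and $\lambda(s_j,s_j)=\mu_j-\bar\mu_j$ \cite[Theorem 5.2]{Wall}. Since $g\neq g^{-1}$ for $g\neq1$, it follows that $\mu_j$ is a multiple of $1\in\pi$. Adding a local kink if necessary makes $\mu_j=0$ without changing the homotopy class. Now all intersections and self-intersections vanish algebraically, and the Whitney trick removes them \cite[Chapter 5]{Wall}.
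\end{proof}

\subsection*{The $3$-skeleton}

There is a compact, oriented, smooth $6$-manifold $W_0$, homotopy equivalent to the $3$-skeleton of $X$, with one handle for each of its cells. Indeed, the attaching spheres have dimension at most $2$, so general position lets us push them into the $5$-dimensional boundary and embed them there. If we attach the $1$- and $2$-handles so that the manifold stays oriented and spin, then all these spheres have trivial normal bundles.

Put $W=W_0\times[0,1]$, with the product handle decomposition. Its handles have codimension at least $4$, so $\pi_1(\partial W)=\pi_1(W)=\pi$. In any cover, the third integral homology of $W_0$, or of $W$, is the group of cellular $3$-cycles of the corresponding cover of $X$.

Let $t_i\in\pi_3(\partial W)$ be the belt sphere of the $3$-handle of $\widetilde W$ corresponding to the lift $a_i$. It bounds the cocore of that handle. We orient it so that, for $y\in H_3(\partial\widetilde W)$, the number $t_i\cdot y$ is the coefficient of $a_i$ in the image of $y$ in $H_3(\widetilde W)$.

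\subsection*{The $4$-handles}

Let $\alpha_j\in\pi_3(\widetilde W_0)$ be the attaching map of $e_j$. The two copies $W_0\times\{1\}$ and $W_0\times\{0\}$ of $W_0$ in $\partial W$ give classes $\alpha_j^+,\alpha_j^-\in\pi_3(\partial W)$. These copies are disjoint and oppositely oriented. So, setting $\Lambda_{ij}=\lambda(\alpha_i^+,\alpha_j^+)$, we have
\[
\lambda(\alpha_i^-,\alpha_j^-)=-\Lambda_{ij},\qquad\lambda(\alpha_i^+,\alpha_j^-)=0.
\]
Since $p$ is odd we can write $p=2\ell-1$. Put
\[
\gamma_j=\ell\,\alpha_j^++(1-\ell)\,\alpha_j^-.
\]
Then $\gamma_j$ maps to $\alpha_j$ in $\pi_3(W)$, while $t_j$ maps to zero. From $\ell^2-(1-\ell)^2=p$ and \eqref{e:boundary} we get
\begin{equation}\label{e:lambda}
\lambda(\gamma_i,\gamma_j)=p\Lambda_{ij},\qquad\lambda(t_i,\gamma_j)=p\,\delta_{ij},\qquad\lambda(t_i,t_j)=0.
\end{equation}

Next, choose an $r\times r$ matrix $c$ over $\Z\pi$ such that
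\begin{gather}
c_{ij}-\overline{c_{ji}}=-\Lambda_{ij}\quad\text{for all }i,j,\label{e:c}\\
c_{i,i+1}=1,\qquad c_{ij}=0\quad\text{for }j>i+1.\label{e:free}
\end{gather}
This is possible because $\Lambda_{ji}=-\overline{\Lambda_{ij}}$. The entries above the diagonal are given by \eqref{e:free}, and \eqref{e:c} then determines those below it. On the diagonal, the coefficients of $g$ and $g^{-1}$ in $\Lambda_{ii}$ are opposite and $\pi$ has no element of order two, so $-\Lambda_{ii}$ has the form $c_{ii}-\overline{c_{ii}}$.

Finally, put
\begin{equation}\label{e:s}
s_j=\gamma_j+\sum_kc_{jk}t_k\in\pi_3(\partial W).
\end{equation}
By \eqref{e:lambda} and \eqref{e:c},
\[
\lambda(s_i,s_j)=p\,(\Lambda_{ij}+c_{ij}-\overline{c_{ji}})=0.
\]
So Lemma~\ref{l:whitney} lets us attach $4$-handles to $W$ along $s_1,\dots,s_r$. Call the resulting compact oriented $7$-manifold $N$. Since $s_j$ maps to $\alpha_j$ in $\pi_3(W)$, we have $N\simeq X$. In particular $N$ is aspherical, and its fundamental group is special and hyperbolic.

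\section{Linking in finite covers}\label{s:link}

We now show that $c$ computes a linking form in each finite cover of $N$.

\begin{proof}[Proof of Theorem~\ref{t:seed}]
Let $M$ be a closed oriented $7$-manifold containing $N$, and let $M'\to M$ have degree $d$. The preimage $N'$ of $N$ is a possibly disconnected cover of degree $d$. It corresponds to a right $\pi$-set $\Omega$ with $d$ elements. Denote the associated covers of $W$ and $X$ by $W'$ and $X'$.

The lifts of each cell or sphere are indexed by $\Omega$. So a row vector $x\in\Z[\Omega]^r$ determines cellular chains $e(x)=\sum x_j\otimes e_j$ and $a(x)=\sum x_j\otimes a_j$ in $X'$, and likewise classes $s(x),t(x)\in H_3(\partial W';\Z)$. In this notation \eqref{e:s} gives
\begin{equation}\label{e:cover}
s(x)=\ell\,(\partial e(x))^++(1-\ell)\,(\partial e(x))^-+t(xc),
\end{equation}
where $\pm$ again refers to the two copies of $W_0'$ in $\partial W'$.

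Let $K\subset\Fp[\Omega]^r$ be the subspace of those $x$ for which $\partial e(x)=0$ mod $p$. By \eqref{e:boundary}, only the $qd$ lifts of extra cells impose conditions, so $K$ has codimension at most $qd$. To each $x\in K$, with a chosen integral lift $\hat x$, we associate two cycles.

\emph{A $3$-cycle.} The chain $z_x=\partial e(\hat x)/p$ is an integral cycle, so it defines a class in $H_3(W';\Z)$. The image of this class in $H_3(N';\Z)$ is killed by $p$. By \eqref{e:boundary}, the chain $z_x-a(\hat x)$ is supported on lifts of extra cells.

\emph{A mod $p$ $4$-cycle.} By \eqref{e:cover}, the class $s(\hat x)-t(\hat xc)$ is divisible by $p$ in $H_3(\partial W';\Z)$. Now $s(\hat x)$ bounds a combination of cores of $4$-handles, and $t(\hat xc)$ bounds a combination of cocores of $3$-handles. The difference of these two combinations, together with a chain in $\partial W'$, is a mod $p$ cycle $w_x$ in $N'$.

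Let $x,y\in K$, and represent $z_y$ in the interior of $W'$. The only parts of $w_x$ that it can meet are the cocores, and intersecting with a cocore reads off the coefficient of the corresponding $3$-cell. So, up to a sign independent of $x$ and $y$, the intersection number in $M'$ is
\[
w_x\cdot z_y=\langle xc,y\rangle\in\Fp,
\]
where $\langle\ ,\ \rangle$ is the standard inner product on $\Fp[\Omega]^r$.

The classes $z_y$ generate an $\Fp$-vector space inside $H_3(M';\Z)$. By the last formula, its dimension is at least the rank of the bilinear form $\langle xc,y\rangle$ on $K$. By \eqref{e:free}, deleting the first column and the last row of $c$ leaves a triangular matrix with ones on the diagonal. So the form has rank at least $(r-1)d$ on $\Fp[\Omega]^r$. Restricting both variables to $K$ lowers the rank by at most $2qd$, which leaves at least $(r-1-2q)d\geq d$.
\end{proof}

\section{Hyperbolization}\label{s:hyp}

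In this section $N$ is any $n$-manifold as in Theorem~\ref{t:close}, and we may assume $\partial N\neq\emptyset$. Call a compact polyhedron \emph{good} if each of its components is aspherical and has virtually special hyperbolic fundamental group. We use the following combination theorem.

\begin{theorem}\label{t:comb}
Let $G$ be the fundamental group of a finite graph of hyperbolic groups whose edge groups are quasi-isometrically embedded in the adjacent vertex groups. Suppose that, for some $k$, no nontrivial element of $G$ fixes a path of length $k$ in the Bass--Serre tree. Then:
\begin{enumerate}
\item $G$ is hyperbolic, and the vertex and edge groups are quasiconvex in $G$ \textup{(Bestvina--Feighn \cite{BF}, Kapovich \cite{Kap})}.
\item If the vertex groups are virtually special, then so is $G$ \textup{(Wise \cite[Theorem 13.3]{Wise})}.
\end{enumerate}
\end{theorem}

We also use two standard facts. First, quasiconvex subgroups of virtually special hyperbolic groups are virtually special \cite[Section 7]{HW08}. Second, a local isometry between compact connected locally CAT$(-1)$ spaces lifts to an isometric embedding of universal covers \cite[II.4.14]{BH}. It therefore induces an injective quasi-isometric embedding of fundamental groups.

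\subsection*{A hyperbolic manifold with corners}

The integral isometries of the form
\[
-\tfrac{1+\sqrt5}{2}\,x_0^2+x_1^2+\dots+x_n^2
\]
over $\Z[\frac{1+\sqrt5}{2}]$ give a cocompact lattice acting on $\hh^n$. Being arithmetic of simplest type, it is virtually special \cite{BHW,HW12}. Let $\Gamma$ be a torsion-free normal subgroup of finite index and put $H=\hh^n/\Gamma$.

For $1\leq i\leq n$, the reflections $x_i\mapsto-x_i$ descend to distinct commuting isometries of $H$ with a common fixed point. Let $H_i$ be the component, through this point, of the fixed set of the $i$-th one. It is a closed, embedded, totally geodesic hypersurface. Distinct commuting reflections have orthogonal mirrors, so the $H_i$ meet orthogonally.

Cut $H$ open along all the $H_i$. The result $Q$ is a compact, possibly disconnected, hyperbolic manifold with right-angled corners. Let $\partial_iQ$ be the preimage of $H_i$, and for $y\in Q$ put $I(y)=\{i:y\notin\partial_iQ\}$. The set $V$ of points with $I(y)=\emptyset$ is finite and nonempty. For $I\subset\{1,\dots,n\}$, the face $Q_I=\bigcap_{i\notin I}\partial_iQ$ is locally convex and maps to $H$ by a local isometry. So $Q_I$ is good.

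\subsection*{The hyperbolized cone}

Let $T$ be the barycentric subdivision of a PL triangulation of $\partial N$. It is a flag complex. Color the barycenter of each $(i-1)$-simplex by $i$, so that every top simplex of $T$ has one vertex of each color $1,\dots,n$. Take a copy $Q\times\{\tau\}$ of $Q$ for each top simplex $\tau$. Identify $(y,\tau)$ with $(y,\tau')$ whenever $\tau$ and $\tau'$ have the same face with color set $I(y)$. Call this face, which is empty for $y\in V$, the \emph{carrier} of the point. Let $P$ be the resulting piecewise hyperbolic polyhedron.

For a full subcomplex $A\subset T$, let $P_A$ be the set of points whose carrier is empty or lies in $A$. This operation respects unions and intersections. We have $P_\emptyset=V$, and if $A$ is a simplex with color set $I$ then $P_A=Q_I$.

At a point whose carrier $\sigma$ has $k$ vertices, the link in $P_A$ is the all-right spherical complex $S^{k-1}*\Lk_A(\sigma)$, where $S^{k-1}$ is the octahedral sphere. This is a full subcomplex of the flag complex $S^{k-1}*\Lk_T(\sigma)$. The link conditions for curvature and convexity (see \cite[II.5]{BH} and \cite{CD}) now show that $P$ is locally CAT$(-1)$ and that each $P_A$ is locally convex in it. The description of the links also shows that $P-V$ is a manifold, and that each point of $V$ has a neighborhood which is a cone on $T$.

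\begin{lemma}[Gluing]\label{l:glue}
Let $U$ be the union of two good subpolyhedra $U_1$ and $U_2$, and put $E=U_1\cap U_2$. Suppose that there are full subcomplexes $B\subset D$ of $T$, and a map $U\to P$ which restricts to homotopy equivalences $U_2\to P_D$ and $E\to P_B$. Then $U$ is good.
\end{lemma}

\begin{proof}
Each component of $E$ is aspherical, and its fundamental group embeds quasi-isometrically in that of a component of $P$. This embedding factors through the fundamental group of the relevant component of $U_i$, for $i=1,2$. Homomorphisms of finitely generated groups are Lipschitz, so the map into this intermediate group is also an injective quasi-isometric embedding. Thus each component of $U$ is a graph of aspherical spaces with $\pi_1$-injective edge spaces, and so is aspherical.

Consider a vertex of the Bass--Serre tree coming from $U_2$. Its stabilizer is the deck group of the universal cover of a component of $P_D$. The edges at the vertex correspond to the components of the preimage of $P_B$ in this CAT$(-1)$ space, which are disjoint closed convex sets. A nontrivial deck transformation has a unique axis, and this axis lies in every nonempty closed convex set that it preserves. So it fixes at most one edge at the vertex.

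The tree is bipartite, so every path of length three has an interior vertex coming from $U_2$. Hence no nontrivial element fixes such a path, and Theorem~\ref{t:comb} applies.
\end{proof}

\begin{lemma}\label{l:cone}
$P_A$ is good for every full subcomplex $A\subset T$.
\end{lemma}

\begin{proof}
We induct on the number of vertices. If $A$ is empty or a simplex, then $P_A$ is a face of $Q$. Otherwise, since $A$ is flag, it has a vertex $v$ whose star $D=\St_A(v)$ is not all of $A$. Put $B=\Lk_A(v)$, and let $A-v$ be the full subcomplex on the other vertices. Both $B$ and $D$ are full, and
\[
P_A=P_{A-v}\cup P_D,\qquad P_{A-v}\cap P_D=P_B.
\]
Apply Lemma~\ref{l:glue} to the inclusion $P_A\to P$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:close}}

Remove a small open cone neighborhood of each point of $V$ from $P$. What remains is a compact manifold $P^\circ$ with boundary $V\times T=V\times\partial N$. So
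\[
M=P^\circ\cup(V\times N)
\]
is a closed $n$-manifold containing $N$. Define $\kappa\colon M\to P$ by crushing each copy of $N$ to the corresponding point of $V$ and stretching radially in a slightly larger cone neighborhood.

For a full subcomplex $A\subset T$ put $P_A^\circ=P_A\cap P^\circ$ and $M_A=P_A^\circ\cup(V\times N)$. We show that $M_A$ is good by induction on the number of vertices of $A$. The space $M_\emptyset=V\times N$ is good by hypothesis. If $A$ is nonempty, take any vertex $v$ and put $D=\St_A(v)$ and $B=\Lk_A(v)$. Then
\[
M_A=M_{A-v}\cup P_D^\circ,\qquad E:=M_{A-v}\cap P_D^\circ=P_B^\circ\cup(V\times D).
\]
The map $\kappa$ restricts to maps $P_D^\circ\to P_D$ and $E\to P_B$. Each of these just collapses the contractible subpolyhedra $\{y\}\times D$, for $y\in V$, to points, so each is a homotopy equivalence. In particular $P_D^\circ$ is good by Lemma~\ref{l:cone}, and then $M_A$ is good by Lemma~\ref{l:glue}.

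Taking $A=T$ shows that $M$ is good. Any component of $M$ containing a copy of $N$ is the required manifold.\qed

\subsection*{Proof of Theorem \ref{t:main}}

Take the manifold $N$ of Theorem~\ref{t:seed}, triangulate it, and embed it in a closed manifold $M_1$ by Theorem~\ref{t:close}. Since $N$ is orientable, it lifts to the orientation cover, so we may assume that $M_1$ is oriented. Let $M\to M_1$ be a finite cover with special fundamental group. Then $M$ is closed and aspherical, and $\pi_1(M)$ is hyperbolic. A cover $M'\to M$ of degree $d$ is a finite cover of $M_1$ of degree at least $d$. By Theorem~\ref{t:seed}, $H_3(M';\Z)$ contains $(\Z/p)^d$.\qed

\begin{remark}
The oddness of $p$ is used only to write $p=\ell^2-(1-\ell)^2$. The argument says nothing about $p=2$. It also says nothing about dimension $5$, where Lemma~\ref{l:whitney} would have to be applied in a $4$-manifold.
\end{remark}

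\end{document}
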